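\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[The Soskin--Gekhtman inequalities]{A proof by hand of the Soskin--Gekhtman inequalities for totally positive matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soskin and Gekhtman found nine ratios of products of minors of a $4\times4$ totally positive matrix that are subtraction-free, hence at most $1$, but are not products of primitive ratios. Their proof rests on machine computation. We prove the same theorem by hand. The subtraction-free property follows from Pl\"ucker relations and one exchange of two paths. Factorization is ruled out by three elementary submodular functions on the subgraphs of a square.
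\end{abstract}

\keywords{totally positive matrices, determinantal inequalities, Pl\"ucker relations, submodular functions}
\maketitle

\section{Introduction}

A real matrix is \emph{totally positive} when all of its minors are positive. We write $\Delta_{I,I'}$ for the minor with rows $I$ and columns $I'$, and consider ratios
$$R=\frac pq=\frac{\Delta_{I_1,I_1'}\cdots\Delta_{I_r,I_r'}}{\Delta_{J_1,J_1'}\cdots\Delta_{J_s,J_s'}}.$$
The problem is to decide which of them stay bounded on totally positive matrices.

For two minors over two minors, the answer is due to Fallat, Gekhtman and Johnson \cite{FGJ} in the principal case and to Skandera \cite{Sk} in general. Boocher and Froehle \cite{BF} factored every bounded ratio of this shape into \emph{primitive ratios}, which come from three-term Pl\"ucker relations. A conjecture of \cite{FGJ} predicted such a factorization for all bounded ratios.

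Soskin and Gekhtman \cite[Theorem 5.2]{SG} refuted it with nine ratios for matrices of order $4$. They also showed that each is \emph{subtraction-free}: $q-p$ has nonnegative coefficients as a polynomial in the weights of a planar network. To exclude factorization, they computed systems of linear inequalities in $70$ variables for the cone of bounded ratios and for the cone spanned by primitive ratios. The subtraction-free property was verified directly, which involves products of up to nineteen minors in sixteen weights. Gekhtman, Greenberg and Soskin \cite{GGS} later listed all extreme rays of the first cone and checked the same property for each. We know of no earlier proof for the nine ratios that avoids machine computation.

We give such a proof of the full statement, which is Theorem~\ref{t:main} below. For eight of the ratios we show more, namely that $q-p$ is a sum of products of minors. The four long ratios are handled by one recursion. As in \cite{SG}, factorization is excluded by linear functionals that are nonnegative on primitive ratios, but here the functionals are written down explicitly. They come from Lov\'asz's extension of a submodular function \cite{Lo}. The first ratio has the form of Ingleton's inequality \cite{In}, and our functional for it is the classical V\'amos counterexample, which also appears in the theory of graph cuts \cite{ZCJ}. Beyond the network parametrization and standard facts about determinants, no result is assumed.

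Section 2 fixes notation and lists the ratios. Section 3 treats the differences $q-p$. Section 4 constructs the functionals. The theorem is assembled in Section 5.

\section{Preliminaries}

\subsection{Planar networks and Pl\"ucker coordinates}

The network of \cite{SG} is the $4\times 4$ grid with edges directed right and down. Its vertex $(r,c)$ lies in row $r$ from the bottom and column $c$ from the left. Source $r$ enters from the left at $(r,1)$, and sink $c$ is reached by going down from $(1,c)$. The sixteen faces adjacent to a vertex on its lower left carry weights. The weight of a path is the product of the weights of the faces on its right-hand side.

Let the $(r,c)$ entry of a matrix be the total weight of the paths from source $r$ to sink $c$. Then $\Delta_{I,I'}$ is the total weight of the vertex-disjoint path families from $I$ to $I'$ \cite{Li}. Every totally positive $4\times4$ matrix is obtained from positive weights \cite{Po}.

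Appending a signed antidiagonal block turns the matrix into an $8\times4$ matrix. Its maximal minors, the \emph{Pl\"ucker coordinates}, are
$$[\,I\cup\{9-c:\ c\in\{1,2,3,4\}\setminus I'\}\,]=\Delta_{I,I'},$$
with the indices always taken in increasing order. In particular, each Pl\"ucker coordinate has nonnegative coefficients in the face weights. We need one more polynomial with this property. It is a special case of Skandera's inequalities \cite{Sk}.

\begin{lem}\label{l:W}
The polynomial $W=[1268][3457]-[1278][3456]$ has nonnegative coefficients in the face weights.
\end{lem}

\begin{proof}
We have $W=\Delta_{12,24}\Delta_{34,13}-\Delta_{12,34}\Delta_{34,12}$. Each of $\Delta_{12,34}$ and $\Delta_{34,12}$ has just one path family, in which every path runs right and then down. Exchange the tails of the paths $1\to3$ and $4\to2$ at their common vertex $(1,2)$. This gives disjoint paths $1\to2$, $2\to4$ and disjoint paths $3\to1$, $4\to3$, with the same product of weights. So the subtracted monomial occurs in $\Delta_{12,24}\Delta_{34,13}$.
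\end{proof}

Numbering the sources and sinks in the opposite order leaves $W$ unchanged, so that convention does not matter.

\subsection{Pl\"ucker relations}

We compute in the ring generated by the maximal minors of a generic $8\times4$ matrix.

\begin{defn}
Write $U\succeq V$ if $U-V$ is a sum, possibly empty, of products of Pl\"ucker coordinates.
\end{defn}

This relation is transitive. Such inequalities may be added, and multiplied by Pl\"ucker coordinates. If $q\succeq p$, then $p/q$ is subtraction-free. We shall never cancel a factor from an inequality.

For a $3$-set $K$ and a $5$-set $L$, the Pl\"ucker relation reads
\begin{equation}\label{e:pl}
\sum_{j\in L\setminus K}(-1)^{\#\{x\in K\triangle L\,:\,x<j\}}\,[K+j]\,[L-j]=0 .
\end{equation}
Suppose that the elements of $I\setminus J$ and $J\setminus I$ alternate. For $i\in I\setminus J$, the choice $K=I-i$, $L=J+i$ gives
\begin{equation}\label{e:ex}
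[I][J]=\sum_{j\in J\setminus I}[I-i+j]\,[J+i-j].
\end{equation}
In particular $[I][J]\succeq[I-i+j][J+i-j]$ for every such $i$ and $j$. We call both statements \emph{exchanges}. \emph{Every quadratic identity or inequality used below without a reference is an exchange.}

Only four other relations are needed. The first three are \eqref{e:pl} for $(K,L)=(267,23458)$, $(267,12348)$ and $(457,12367)$:
\begin{align}
[2367][2458]&=[2358][2467]-[2348][2567]+[2345][2678],\label{e:B1}\\
[1248][2367]&=[1267][2348]-[1234][2678]+[1238][2467],\label{e:B2}\\
[1367][2457]&=[1457][2367]-[1237][4567]+[1267][3457].\label{e:B3}
\end{align}
The fourth is the Laplace expansion of $[2367]$ along two columns, in the basis formed by rows $1,4,5,8$:
\begin{equation}\label{e:lap}
[1458][2367]=[1368][2457]+[1238][4567]+[1678][2345]-[1378][2456]-W.
\end{equation}

The cyclic shift of indices and the complementation of index sets both preserve the relations among Pl\"ucker coordinates. Hence
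$$\tau[I]=[\{i+3 \bmod 8:\ i\notin I\}]$$
defines a ring automorphism that preserves $\succeq$. Note that $\tau^2$ shifts the indices by $-2$, so $\tau^8=1$.

\subsection{Primitive ratios and the nine ratios}

\begin{defn}[\cite{BF}]
A \emph{primitive ratio} is
$$\frac{[i,j+1,\Delta]\,[i+1,j,\Delta]}{[i,j,\Delta]\,[i+1,j+1,\Delta]},$$
where $|\Delta|=2$, indices are read modulo $8$, and the sets $\{i,i+1\}$, $\{j,j+1\}$, $\Delta$ are disjoint.
\end{defn}

Shifts and complementation permute the primitive ratios, so $\tau$ does too. In the order of \cite{SG}, the nine ratios $R_i=p_i/q_i$ are as follows.
{\small
\begin{gather*}
R_1=\frac{[1368][1458][1467][2358][2367]}{[1358][1367][1468][2368][2457]},\qquad
R_2=\frac{[1246][1257][1356][2568][3478]}{[1256][1346][1357][2468][2578]},\\[4pt]
R_3=\frac{[1247][1256][1346][2578][3568]}{[1246][1257][1356][2568][3478]},\qquad
R_4=\frac{[1358][1457][1468][2367][2458]}{[1357][1368][1458][2457][2468]},\\[4pt]
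R_5=\frac{[1348][1367][1457][1468][2347][2358][2467]}{[1347][1357][1458][1467][2348][2367][2468]},\\[4pt]
R_6=\frac{[1248][1257][1268][1347][1358][1367][1456][2346][2348][2357][2678][3578][4678]}{[1247][1258][1267][1346][1348][1368][1467][2347][2356][2358][2578][3678][4578]},\\[4pt]
R_7=\frac{[1257][1268][1348][1356][1367][1457][2346][2357][2456][2678][3578][4568][4678]}{[1258][1267][1346][1368][1456][1467][2347][2356][2457][2578][3568][3678][4578]},\\[4pt]
R_8=\frac{[1257][1268][1348]^2[1356][1367][1457][2346][2357][2456][2678][3578][4568][4678]}{[1248][1267][1346][1357][1368][1456][1467][2348][2356][2457][2578][3568][3678][4578]},\\[4pt]
R_9=\frac{p_8\cdot[1247][1356][2568][3468][3578]}{q_8\cdot[1256][1357][2468][3478][3568]}.
\end{gather*}}%
We also use two auxiliary ratios,
{\small
$$R_0=\frac{p_0}{q_0}=\frac{[1367][1457][1468][2358][2467]}{[1357][1458][1467][2367][2468]},\qquad
R_3'=\frac{p_3'}{q_3'}=\frac{[1368][1458][1467][2358][2457]}{[1358][1457][1468][2367][2458]}.$$}%
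The following identities hold for numerators and denominators separately:
\begin{equation}\label{e:sym}
R_2=\tau R_4,\qquad R_3=\tau R_3',\qquad R_6=\tau^5R_7,\qquad R_9=R_8\cdot\tau R_0 .
\end{equation}

\section{Description of the differences $q-p$}

\subsection{The short ratios}

\begin{lem}\label{l:1}
$q_1\succeq p_1+[1368][1467][2358]\,W$.
\end{lem}

\begin{proof}
Exchanges in $[1358][2368]$ and $[1367][1468]$ give
$$q_1=\big([1368][2358]+[1238][3568]\big)\big([1368][1467]+[1346][1678]\big)[2457].$$
Expand, and discard the product of the two second summands. Since $[3568][2457]\succeq[2358][4567]$ and $[1346][2457]\succeq[1467][2345]$, we get
$$q_1\succeq[1368][1467][2358]\big([1368][2457]+[1238][4567]+[1678][2345]\big).$$
By \eqref{e:lap}, the last factor equals $[1458][2367]+[1378][2456]+W$.
\end{proof}

\begin{lem}\label{l:4}
$q_4\succeq p_4$.
\end{lem}

\begin{proof}
From $[1458][2468]=[1468][2458]+[1248][4568]$, together with $[1248][1368]\succeq[1238][1468]$ and $[2457][4568]\succeq[2458][4567]$, we obtain
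$$q_4\succeq[1468][2458]\big([1357][1368][2457]+[1357][1238][4567]\big).$$
By \eqref{e:B3} and $[1356][2457]\succeq[1235][4567]$,
\begin{align*}
[1357][1368][2457]&=[1358][1367][2457]+[1378][1356][2457]\\
&\succeq[1358][1457][2367]-\big([1237][1358]-[1235][1378]\big)[4567]\\
&=[1358][1457][2367]-[1357][1238][4567].
\end{align*}
Substituting this into the previous display gives the claim.
\end{proof}

For the next two lemmas put
$$M=[1467][2358]-[1567][2348],\qquad Y=[2358][2467]-[2348][2567].$$
Then $[2367][2458]\succeq Y$ by \eqref{e:B1}.

\begin{lem}\label{l:3}
$q_3'\succeq p_3'$.
\end{lem}

\begin{proof}
Exchanges in $[1457][2467]$ and $[1457][2567]$ give
$$[1457]\,Y=[2457]\,M+[4567]\big([1247][2358]-[1257][2348]\big)\succeq[2457]\,M.$$
Hence $q_3'\succeq[2457][1358][1468]\,M$. Since $[1358][1468]=[1368][1458]+[1348][1568]$,
\begin{multline*}
[1358][1468]\,M-[1368][1458][1467][2358]\\
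=[1348][2358]\cdot[1467][1568]-[1358][2348]\cdot[1468][1567].
\end{multline*}
The right side is $\succeq0$ by two exchanges. Now multiply by $[2457]$.
\end{proof}

The next estimate is used for both $R_5$ and $R_9$.

\begin{lem}\label{l:0}
Let $\nu=[1234][1357][1468][2678][4567]$. Then $q_0+\nu\succeq p_0$.
\end{lem}

\begin{proof}
We have $[1458][2468]=[1468][2458]+[1248][4568]$ and $[1467][4568]\succeq[1468][4567]$. With \eqref{e:B1} and \eqref{e:B2}, this gives
\begin{align*}
q_0&\succeq[1357][1468]\big([1467][2367][2458]+[4567][1248][2367]\big)\\
&\succeq[1357][1468]\big([1467]\,Y+[4567][1267][2348]\big)-\nu\\
&=[1357][1468][2467]\,M-\nu .
\end{align*}
The last step uses $[1467][2567]=[1567][2467]+[1267][4567]$. Finally, an exchange in $[1357][1467]$ gives
\begin{align*}
[1357]\,M&=[1367][1457][2358]+[1567]\big([1347][2358]-[1357][2348]\big)\\
&\succeq[1367][1457][2358].\qedhere
\end{align*}
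\end{proof}

\begin{lem}\label{l:5}
$q_5\succeq p_5$.
\end{lem}

\begin{proof}
We have $p_5=[1348][2347]\,p_0$ and $q_5=\big([1348][2347]+[1234][3478]\big)q_0$. The four successive exchanges
\begin{align*}
[1467][2468]&\succeq[1468][2467],& [1458][3478]&\succeq[1348][4578],\\
[2467][4578]&\succeq[2478][4567],& [2367][2478]&\succeq[2347][2678]
\end{align*}
give $[1234][3478]\,q_0\succeq[1348][2347]\,\nu$. Therefore $q_5\succeq[1348][2347](q_0+\nu)\succeq p_5$.
\end{proof}

\subsection{The long ratios}

The coordinate $z=[1357]$ is fixed by $\tau$. We name six orbits of $\tau$ in the table below. Subscripts are read modulo $8$, and $\tau$ raises them by one.
$$\begin{array}{c|cccccccc}
k&0&1&2&3&4&5&6&7\\ \hline
a_k&1358&1257&1367&3578&1457&1356&2357&1347\\
b_k&1235&1237&1378&1578&1567&3567&3457&1345\\
c_k&1238&1278&1678&5678&4567&3456&2345&1234\\
D_k&1258&1267&3678&4578&1456&2356&2347&1348\\
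G_k&1268&2678&4678&4568&2456&2346&2348&1248\\
H_k&1368&2578&1467&3568&2457&1346&2358&1247
\end{array}$$
With $\Gamma=G_0\cdots G_5$, the ratios become
\begin{equation}\label{e:78}
R_7=\frac{a_1\cdots a_6\,D_7\,\Gamma}{D_0\cdots D_6\,H_0\cdots H_5},\qquad
R_8=\frac{a_1\cdots a_6\,D_7^2\,\Gamma}{z\,G_6G_7\,D_1\cdots D_5\,H_0\cdots H_5}.
\end{equation}

The following relations hold for all $k$:
\begin{gather}
a_kb_{k+1}=zc_k+b_kb_{k+2},\qquad a_ka_{k+1}=zD_k+b_kb_{k+3},\label{e:ab}\\
D_kH_k\succeq a_kG_k,\qquad D_{k+1}H_k\succeq a_{k+2}G_k,\label{e:DH}\\
D_kD_{k+1}H_k\succeq G_k\,(a_{k+2}D_k+b_kc_{k+2}).\label{e:DDH}
\end{gather}
By symmetry it suffices to check them for $k=0$. Then \eqref{e:ab} and \eqref{e:DH} are single exchanges, and \eqref{e:DDH} combines $D_1H_0=a_2G_0+[1236]c_2$ with $D_0[1236]\succeq b_0G_0$.

For $m\ge1$ put
$$u_m=b_0\prod_{k=2}^{m}b_k,\qquad T_m=D_{m-1}\prod_{k=0}^{m-2}D_kH_k,\qquad
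N_m=\frac{a_0\cdots a_m-u_mb_{m+2}}{z}.$$
By \eqref{e:ab}, the $N_m$ are polynomials, and
\begin{equation}\label{e:rec}
N_1=D_0,\qquad N_{m+1}=a_{m+1}N_m+c_{m+1}u_m .
\end{equation}
Applying $a_kb_{k+1}\succeq b_kb_{k+2}$ for $k=m-2,\dots,0$ in turn gives
\begin{equation}\label{e:u}
a_0\cdots a_{m-2}\,b_{m-1}\succeq u_m .
\end{equation}

\begin{prop}\label{p:chain}
$T_m\succeq G_0\cdots G_{m-2}\,N_m$ for all $m\ge1$.
\end{prop}

\begin{proof}
For $m=1$ both sides equal $D_0$. We apply \eqref{e:DDH} with $k=m-1$, and then the induction hypothesis, \eqref{e:DH} and \eqref{e:u}:
$$T_{m+1}\succeq G_{m-1}\Big(a_{m+1}T_m+c_{m+1}b_{m-1}\prod_{k=0}^{m-2}D_kH_k\Big)
\succeq G_0\cdots G_{m-1}\,(a_{m+1}N_m+c_{m+1}u_m).$$
The last factor is $N_{m+1}$.
\end{proof}

\begin{lem}\label{l:7}
$q_7\succeq p_7$.
\end{lem}

\begin{proof}
By \eqref{e:rec}, $N_7\succeq D_0a_2\cdots a_7$. But $zN_7=a_0\cdots a_7-b_0\cdots b_7$, so $N_7$ is fixed by $\tau$. Applying $\tau^7$ gives $N_7\succeq D_7a_1\cdots a_6$. Hence $q_7=T_7\succeq\Gamma N_7\succeq p_7$.
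\end{proof}

\begin{lem}\label{l:8}
Let $E=a_2\cdots a_6D_7\Gamma$, so that $p_8=Ea_1D_7$. Then $q_8\succeq p_8+Ea_4c_0$.
\end{lem}

\begin{proof}
Put $T=\tau T_5=D_1\cdots D_5H_1\cdots H_4$ and $B=b_0b_3b_4b_5b_6$. Then $q_8=zT\cdot G_6H_5\cdot G_7H_0$, where
$$G_6H_5=D_7G_5+c_7[3468],\qquad G_7H_0=D_7G_0+c_0[1468].$$
Consequently
\begin{equation}\label{e:q8}
q_8\succeq D_7\big(D_7\cdot zTG_0G_5+c_7\cdot zTG_0[3468]+c_0\cdot zTG_5[1468]\big).
\end{equation}
We bound the three terms. Proposition~\ref{p:chain} with $m=5$, shifted by $\tau$, gives
$$zTG_0G_5\succeq\Gamma\,(a_1\cdots a_6-b_1B).$$
For the second term, use $D_5[3468]\succeq G_5H_3$ and the first part of \eqref{e:DH} for $k=1,\dots,4$. Then use $zH_3\succeq a_0b_5$ and \eqref{e:u} with $m=6$:
$$zTG_0[3468]\succeq\Gamma\,a_1\cdots a_4\,zH_3\succeq\Gamma\,a_0\cdots a_4b_5\succeq\Gamma\,b_2B.$$
For the third term, use $D_1[1468]\succeq G_0H_2$ and the second part of \eqref{e:DH} for $k=1,\dots,4$. Moreover $zH_2=a_7b_4+a_2a_4$, and $a_3\cdots a_6b_4\succeq B$ by $a_kb_{k+1}\succeq b_kb_{k+2}$ for $k=3,\dots,6$. Thus
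$$zTG_5[1468]\succeq\Gamma\,a_3\cdots a_6\,zH_2\succeq\Gamma\,(a_7B+a_4\cdot a_2\cdots a_6).$$
Insert the three bounds into \eqref{e:q8}. The multiples of $B$ cancel, because $D_7b_1=c_7b_2+c_0a_7$. What remains is $E(a_1D_7+a_4c_0)$.
\end{proof}

\begin{lem}\label{l:9}
$q_9\succeq p_9$.
\end{lem}

\begin{proof}
We have $\tau q_0=[1256][1357][2468][3478][3568]$ and $\tau\nu=[1238][1357][2568][3456][4678]$. The four successive exchanges
\begin{align*}
[2468][3568]&\succeq[2568][3468],& [1256][1457]&\succeq[1257][1456],\\
[1456][3468]&\succeq[3456][1468],& [1468][3478]&\succeq[1348][4678]
\end{align*}
give $a_4c_0\cdot\tau q_0\succeq a_1D_7\cdot\tau\nu$. By Lemmas~\ref{l:8} and~\ref{l:0},
$$q_9=q_8\cdot\tau q_0\succeq p_8\cdot\tau(q_0+\nu)\succeq p_8\cdot\tau p_0=p_9.\qedhere$$
\end{proof}

\section{A property of the primitive ratios}

Let $h$ be a real function on the $4$-subsets of $\{1,\dots,8\}$. For $R=\prod[I]^{\alpha_I}$ put $h(R)=\sum\alpha_Ih(I)$. We say that $h$ \emph{separates} $R$ if $h(R)<0$ while $h(P)\ge0$ for all primitive ratios $P$.

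The nonconstant minors are distinct irreducible polynomials, so a ratio of degree zero determines its exponents. Hence a separated ratio is not a product of nonnegative real powers of primitive ratios.

\subsection{Submodular functions on a square}

Regard $1,3,5,7$ as the vertices of a square and $2,4,6,8$ as its edges, the edge $m$ joining $m-1$ and $m+1$ modulo $8$. A set $X\subseteq\{1,\dots,8\}$ is a \emph{subgraph} if it contains both ends of each of its edges. Let $v(X)$ be its number of vertices. We call a function $f$ on subgraphs \emph{submodular} if it vanishes on the empty and the full subgraph and satisfies
\begin{equation}\label{e:sub}
f(X+x)+f(X+y)\ge f(X)+f(X+x+y)
\end{equation}
whenever $X$, $X+x$, $X+y$ are three distinct subgraphs.

To a $4$-set $I$ attach the heights
$$\ell_m(I)=|I\cap\{1,\dots,m\}|-\lfloor m/2\rfloor\qquad(m=1,\dots,8).$$
The height of a vertex exceeds that of an incident edge by $0$ or $1$. So the level sets $X_s(I)=\{m:\ell_m(I)\ge s\}$ are subgraphs, and we may define
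$$h_f(I)=\sum_{s\in\mathbb Z}f(X_s(I)).$$
This is the Lov\'asz extension of $f$ \cite{Lo}, evaluated at $\ell(I)$.

\begin{lem}\label{l:lov}
If $f$ is submodular, then $h_f(P)\ge0$ for every primitive ratio $P$.
\end{lem}

\begin{proof}
Adding a constant to all heights does not change $h_f$. Up to such a constant, replacing $i\in I$ by $i+1\notin I$ lowers $\ell_i$ by one and fixes the other heights. This includes $i=8$. So the denominator of $P$ has height vectors $\ell$ and $\ell-e_i-e_j$, and its numerator has height vectors $\ell-e_i$ and $\ell-e_j$. If $\ell_i=\ell_j=s$, the level $s$ contributes a nonnegative amount to $h_f(P)$ by \eqref{e:sub}. At any other level, one of the two moves has no effect, and the four terms cancel in pairs.
\end{proof}

\subsection{Three separating functions}

\begin{prop}\label{p:sep}
Each of $R_1,R_3',R_4,R_5,R_7,R_8,R_9$ is separated by some function.
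\end{prop}

\begin{proof}
If $I$ has one element in each of the pairs $12,34,56,78$, then $h_f(I)=f(I\cap\{1,3,5,7\})$. This covers all factors of $R_1,R_3',R_4,R_5$ except $[1347]$, $[1348]$, $[2347]$ and $[2348]$. For these four, $h_f$ is the value of $f$ at $13457$, $1345$, $3457$ and $345$, respectively.

\smallskip
\emph{The ratios $R_1$ and $R_3'$.} Fix a pair $Z$ of vertices. Let $f(X)=0$ if $v(X)\in\{0,4\}$, let $f(X)=2$ if the vertex set of $X$ is $Z$, and let $f(X)=1$ otherwise. If $x$ or $y$ is an edge, \eqref{e:sub} is an equality. Otherwise its left side is at least $2$ and its right side is at most $2$. So $f$ is submodular. Taking $Z=\{5,7\}$ for $R_1$ and $Z=\{3,7\}$ for $R_3'$ gives $h_f=5-6<0$ in both cases.

\smallskip
\emph{The ratios $R_4$ and $R_5$.} Let $f(X)=\min(v(X),4-v(X))$, except that $f(Z)=0$ for one subgraph $Z$ with two vertices and no edge. Without the exception, $f$ is submodular by concavity. The exception can harm \eqref{e:sub} only if $Z$ is $X+x$ or $X+y$. In that case $X$ is a single vertex, $x$ and $y$ are vertices, and \eqref{e:sub} reads $0+2\ge1+1$. So $f$ is submodular. For $Z=\{3,7\}$ we get $h_f(R_4)=4-6<0$. For $Z=\{3,5\}$ we get $h_f(R_5)=6-8<0$.

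\smallskip
\emph{The ratios $R_7,R_8,R_9$.} Let $f(X)=0$ if $X$ has no edges or has all four vertices, and $f(X)=1$ otherwise. If one of $X+x$, $X+y$ has no edges, then $X$ has none, and if both have none, then $X+x+y$ has none. Dually, if one of them has all vertices, then so does $X+x+y$, and if both do, then so does $X$. Thus the right side of \eqref{e:sub} contains at least as many zeros as the left side, and $f$ is submodular.

Here $h_f(I)$ is the largest of $0$ and the differences $\ell_m-\ell_{m'}$ with $m$ even and $m'$ odd. If the cyclic interval $J=\{m'+1,\dots,m\}$ has $2t+1$ elements, this difference is $|I\cap J|-t-1$. So $h_f(I)=1$ if $I$ contains one of $234,456,678,812$ or is contained in one of $23456,45678,67812,81234$, and $h_f(I)=0$ otherwise. In other words, $h_f$ is the indicator function of the $24$ coordinates $c_k,D_k,G_k$.

Obtain $h$ from $h_f$ by changing the value at $D_7=[1348]$ to $0$. Exactly three primitive ratios have $D_7$ in the numerator, namely
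$$\frac{D_7D_6}{a_7G_6},\qquad\frac{D_7D_0}{a_0G_7},\qquad\frac{D_7\,z}{a_7a_0}.$$
On each of them $h_f$ equals $1$. So $h$ is still nonnegative on all primitive ratios. By \eqref{e:78}, $h(R_7)=h(R_8)=6-7<0$. Finally, $h$ vanishes on all factors of $\tau R_0$, so $h(R_9)=h(R_8)<0$.
\end{proof}

\section{The nine inequalities}

\begin{thm}[Soskin--Gekhtman]\label{t:main}
Each of the ratios $R_1,\dots,R_9$ is subtraction-free in the face weights, and hence is at most $1$ on totally positive $4\times4$ matrices. None of them is a product of primitive ratios, even with nonnegative real exponents. In particular, they are counterexamples to the factorization conjecture of \cite{FGJ}.
\end{thm}

\begin{proof}
Lemmas~\ref{l:W} and~\ref{l:1} show that $R_1$ is subtraction-free. Lemmas~\ref{l:4}, \ref{l:3}, \ref{l:5}, \ref{l:7}, \ref{l:8} and~\ref{l:9}, together with \eqref{e:sym}, give $q_i\succeq p_i$ for $i=2,\dots,9$. So these ratios are subtraction-free as well. Every totally positive matrix comes from positive weights, which gives the bound $R_i\le1$.

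Proposition~\ref{p:sep} excludes a factorization of $R_1,R_3',R_4,R_5,R_7,R_8,R_9$. Since $\tau$ permutes the primitive ratios, \eqref{e:sym} excludes one for $R_2,R_3,R_6$.
\end{proof}

\section{Concluding Remarks}

Attach to a set $S\subseteq\{1,3,5,7\}$ the Pl\"ucker coordinate $[I_S]$, where $I_S$ is obtained from $1357$ by raising the elements of $S$ by one. The primitive inequalities say that $S\mapsto-\log[I_S]$ is submodular in the usual sense. The inequalities $R_1\le1$ and $R_3'\le1$ say that this function satisfies two instances of Ingleton's inequality \cite{In}, which is known not to follow from submodularity. This accounts for the failure of the conjecture. A reader who wants only one counterexample needs just Lemmas~\ref{l:W}, \ref{l:1}, \ref{l:lov} and the first case of Proposition~\ref{p:sep}.

It is also reported in \cite{SG} that the nine ratios span extreme rays of the cone of bounded ratios. That fact is not part of Theorem~\ref{t:main}, and we have neither used nor reproved it. It would be interesting to know whether the remaining extreme rays listed in \cite{GGS} admit similarly short proofs.

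\end{document}
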